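# Mixed Tate motives and cyclotomic multiple zeta values: relations beyond the logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a prime $p\ge5$, the motivic Galois group does not act faithfully on the fundamental groupoid of $\mathbb G_m-\mu_p$. We construct $(p-1)(p-3)/8$ elements of weight five in the kernel, independent modulo all relations of weight at most three. They give an upper bound in every weight for the dimension of multiple zeta values of level $p$. At level five the bound is $3,8,22,61,168,463,\dots$, whose first five terms are the dimensions found numerically by Broadhurst. In the opposite direction, we prove a free product theorem valid at every level $N\ge 3$ and in every depth.

## 1. Introduction

### 1.1. Periods of mixed Tate motives

Let $N\ge3$, and let $\mathcal{MT}_N$ be the category of mixed Tate motives over $\mathbb Q(\mu_N)$ whose Kummer classes are spanned by the numbers $1-\epsilon$ with $\epsilon\in\mu_N\setminus\{1\}$. Let $\mathcal Z_k(N)$ be the $\mathbb Q$-span of the motivic iterated integrals of weight $k$ whose letters and endpoints lie in $\{0\}\cup\mu_N$.

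Following Hirose [Hi], write $P(N)$ for the assertion that these spaces exhaust the effective motivic periods of $\mathcal{MT}_N$. It holds for $N=2,3,4,8$ by Deligne [De], for $N=1$ in the analogous form by Brown [Br1], and for all powers of $2$ or $3$ by Hirose. If arbitrary letters in a number field are allowed, spanning is a theorem of Kupers, Rudenko and Sierra [KRS].

Goncharov [Go1, Go2] showed that $P(p)$ fails for primes $p\ge5$, so one wants to know how large $\mathcal Z_k(p)$ really is. Zhao [Zh] studied small weights. For $p=5$, Broadhurst [Bd, §6.6] found the empirical dimensions $3,8,22,61,168$ in weights one to five. The Deligne–Goncharov bound [DG] is $3^k$. Goncharov's relation of weight two, with all its consequences, lowers this to $3,8,22,61,169$. We explain the last discrepancy.

**Theorem 1.** *Let $p\ge5$ be prime and $n=(p-1)/2$. Coefficient by coefficient,*
$$\sum_{k\ge0}\dim\mathcal Z_k(p)\,t^k\ \le\ \frac1{1-(n+1)t+(1-t)\left((n-1)t^2+\binom n2t^5\right)}.$$

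The period map gives the same bound for complex numbers. In particular:

**Corollary 2.** *The cyclotomic multiple zeta values of level five and weight $k$ span a $\mathbb Q$-vector space of dimension at most $d_k$, where*
$$\sum_{k\ge0} d_kt^k=\frac1{1-3t+t^2-t^3+t^5-t^6}.$$

### 1.2. The ideal of relations

Let $\mathfrak g$ be the graded Lie algebra of the prounipotent part of the motivic Galois group of $\mathcal{MT}_N$. It is free on $V=\bigoplus_{k\ge1}V_k$, where $V_k$ is dual to $\mathrm{Ext}^1(\mathbb Q(0),\mathbb Q(k))$. The generators are fixed in Section 2. Let $\mathfrak j\subset\mathfrak g$ be the kernel of the action on the fundamental groupoid of $\mathbb G_m-\mu_N$. Then $P(N)$ means $\mathfrak j=0$.

For $N=p$, each $V_k$ has dimension $n$. Let $v\in V_1$ be the valuation at the prime above $p$. Theorem 1 comes from the following statement.

**Theorem 3.** *Let $N=p\ge5$ be prime. There is a linear map*
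$$\Lambda^2V_2\to\mathfrak g_4,\qquad B\mapsto\xi_B,$$
*with $\xi_{\sigma\wedge\sigma'}\in[\sigma,\sigma']+[V_1,V_3]$, which has the following properties.*

(i) *$[v,\xi_B]\in\mathfrak j$ for every $B$.*

(ii) *If $B\ne0$, then $[v,\xi_B]$ is not in the ideal generated by the elements of $\mathfrak j$ of weight at most three.*

These relations involve the weights $2$ and $3$ as well as weight one. The next theorem shows that a few large weights never produce a relation, whatever the relations in weight one may be. Let $\mathfrak l$ be the subalgebra of $\mathfrak g/\mathfrak j$ generated by $V_1$.

**Theorem 4.** *Let $N\ge3$, $r\ge1$ and $2r+2\le k_1<\dots<k_r$. Then the natural map from the free product*
$$\mathfrak l*\mathrm{Lie}(V_{k_1}\oplus\dots\oplus V_{k_r})\longrightarrow\mathfrak g/\mathfrak j$$
*is injective.*

These results fall short of the main problem left by [Hi], which is to decide $P(N)$ for every $N$. No new case of $P(N)$ is proved here, and we do not prove that Corollary 2 is sharp.

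Two ingredients of Theorem 3 are due to Goncharov [Go1]: the description of depth two by modular symbols, and the centrality of $v$ in the part where weight equals depth. The passage from a relation in depth two to an element of depth four is modelled on level one; see [Br2]. Our point is that in weight four this passage reaches the maximal depth, where centrality turns it into an actual relation.

## 2. Preliminaries

We recall the setting of [DG, §5]. Let $\mathfrak f$ be the free Lie algebra on $e_0$ and $e_\epsilon$ for $\epsilon\in\mu_N$. Put
$$E=\sum_{\epsilon\in\mu_N}e_\epsilon,\qquad e_\infty=-e_0-E.$$
The *depth* of a word is its number of letters other than $e_0$.

Take the standard tangential base points at $0$, $\infty$ and $\mu_N$. In the canonical realization, every path torsor is identified with the prounipotent group of $\mathfrak f$. The motivic action respects composition of paths, and it fixes $e_x$ in the fundamental group based at $x$.

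For $\xi\in\mathfrak g$, let $f_x(\xi)\in\mathfrak f$ be the image under $\xi$ of the canonical path from $0$ to $x$, and put $f=f_1$. Then $\xi$ acts on the fundamental group at $0$ by the derivation $D_\xi$ satisfying
$$D_\xi e_0=0,\qquad D_\xi e_x=[f_x(\xi),e_x]\quad(x\in\mu_N\cup\{\infty\}).$$
On paths from $0$ to $1$ it acts by $s_\xi(w)=D_\xi w+wf(\xi)$. Hence
$$f([\xi,\eta])=s_\xi f(\eta)-s_\eta f(\xi).\tag{2.1}$$

The rotations of $\mathbb G_m$ show that $f_\epsilon$ is obtained from $f$ by the substitution $e_{\epsilon'}\mapsto e_{\epsilon\epsilon'}$. The inversion $z\mapsto1/z$ shows that
$$f_\infty=f-\tau f,\qquad\text{where }\ \tau e_0=e_\infty,\quad\tau e_\epsilon=e_{\epsilon^{-1}}.\tag{2.2}$$
Thus $\mathfrak j=\ker f$. The formula for $D_\xi e_\infty$ reads
$$D_\xi E=[f_\infty(\xi),\,e_0+E].\tag{2.3}$$

Up to a conventional sign, the coefficient of $e_{a_1}\cdots e_{a_k}$ in $f(\xi)$ is the value of $\xi$ on $I^{\mathfrak a}(0;a_1,\dots,a_k;1)$, the motivic iterated integral modulo $2\pi i$. Every $f(\xi)$ has depth at least one. By (2.1), a Lie polynomial of degree $d$ in elements of $\mathfrak g$ has an image of depth at least $d$.

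Fix a primitive $N$-th root of unity $\zeta$. We use [DG, Théorème 6.8] in the form stated in [Hi, §3.1]. The depth one part of $f$ identifies $V_k$ with the space of functions $c:\mathbb Z/N\to\mathbb Q$ satisfying
$$c(-a)=(-1)^{k-1}c(a),\qquad c(qa)=q^{k-1}\sum_{qb=qa}c(b)\quad(q\mid N).\tag{2.4}$$
When $k=1$, the second condition is imposed only for $qa\ne0$, and one requires $c(0)=0$. Here $c(a)$ is the value on $I^{\mathfrak a}(0;\zeta^a,\{0\}^{k-1};1)$.

Let a bar denote the involution of $\mathfrak f$ which fixes $e_0$ and sends $e_\epsilon$ to $e_{\epsilon^{-1}}$. The next lemma is the usual parity relation.

**Lemma 5.** *Let $\xi$ have weight $k$, and suppose that $f(\xi)$ has depth at least $d\ge1$. Its part $g$ of depth $d$ satisfies $\bar g=(-1)^{k-d}g$.*

*Proof.* By (2.2), $f_\infty(\xi)$ has depth at least $d$, and its part of depth $d$ is $h=g-(-1)^{k-d}\bar g$. The left side of (2.3) has depth at least $d+1$, so $[h,e_0]=0$. The centralizer of $e_0$ in $\mathfrak f$ is $\mathbb Qe_0$. Hence $h=0$. ∎

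Complex conjugation on $\mathbb Q(\mu_N)$ induces a graded involution $\xi\mapsto\bar\xi$ of $\mathfrak g$ with $f(\bar\xi)=\overline{f(\xi)}$. By (2.4), it acts on the weight $k$ part of the abelianization by $(-1)^{k-1}$. We lift $V_k$ to this eigenspace of $\mathfrak g_k$ and use these lifts as free generators.

**Lemma 6.** *Let $N=p$ be prime. If $f(\eta)$ does not involve $e_0$, then $[v,\eta]\in\mathfrak j$.*

*Proof.* Put $g=f(\eta)$. Neither $D_\eta E$ nor $f_\infty(\eta)=g-\bar g$ involves $e_0$. So (2.3) gives $[f_\infty(\eta),e_0]=0$. It follows that $f_\infty(\eta)=0$ and $D_\eta E=0$.

All the numbers $1-\epsilon$ with $\epsilon\neq1$ have the same valuation. After normalizing the sign of $v$, we have $f(v)=E-e_1$. Thus $D_ve_\epsilon=[E,e_\epsilon]$, and so $D_vg=[E,g]$. We obtain
$$s_v(g)=[E,g]+g(E-e_1)=Eg-ge_1,$$
$$s_\eta(E-e_1)=-[g,e_1]+(E-e_1)g=Eg-ge_1.$$
The lemma follows from (2.1). ∎

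**Lemma 7.** *We have $\dim\mathcal Z_k(N)\le\sum_{j=0}^k\dim U(\mathfrak g/\mathfrak j)_j$.*

*Proof.* The tensor isomorphisms from the canonical fibre functor to the Betti functor form a torsor under $\mathbb G_m\ltimes\mathcal U$, with $\mathcal U$ prounipotent. This torsor has a rational point. Using such a point, a motivic iterated integral of weight $k$ becomes a matrix coefficient
$$(t,u)\mapsto\lambda(t\cdot u\cdot w).$$
Here $w$ has degree $k$ in the coordinate ring of a path torsor, and $\lambda$ is a rational linear form.

For $0\le j\le k$, the coefficients of the degree $k-j$ part of $u\cdot w$ lie in the dual of $U(\mathfrak g/\mathfrak j)_j$. The group $\mathbb G_m$ acts on that part by a single character. All these matrix coefficients therefore lie in one space of the stated dimension. ∎

## 3. Combinatorial restatement

In this section and the next we extend scalars to $\mathbb C$. This does not affect any of the linear statements to be proved.

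Let $\mathcal P=\mathrm{Fun}(\mathbb Z/N)\otimes\mathbb C[x]$, viewed as a space of functions of $X=(\alpha,x)$. Represent $c\in V_k$ by
$$c(X)=\hat c(\alpha)x^{k-1},\qquad\hat c(\alpha)=\sum_ac(a)\zeta^{a\alpha}.$$
The conditions (2.4) give $c(-X)=c(X)$ and
$$\sum_\alpha\hat c(\alpha)=0\quad(k=1),\qquad\sum_{q\beta=q\alpha}\hat c(\beta)=q^k\,\hat c(q\alpha)\quad(k\ge2,\ q\mid N).\tag{3.1}$$

Elements of degree $d$ in the tensor algebra $T(\mathcal P)$ are functions of $X_1,\dots,X_d$. Let $L_c$ be left multiplication by $c$. Let $\delta_c$ be the derivation given on $\phi\in\mathcal P$ by
$$(\delta_c\phi)(X,Y)=c(Y-X)\bigl(\phi(X)-\phi(Y)\bigr).$$
Put $S_c=L_c+\delta_c$. Since $\mathfrak g$ is free, $c\mapsto S_c$ extends to a representation $\xi\mapsto S_\xi$ of $\mathfrak g$.

**Proposition 8.** *Let $\xi$ be a Lie polynomial of degree $d$ in the generators. The depth $d$ part of $f(\xi)$ vanishes if and only if $S_\xi1=0$.*

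*Proof.* We have $I^{\mathfrak a}(0;0;1)=0$. By the shuffle product, it is therefore enough to test $\xi$ on the integrals
$$I^{\mathfrak a}(0;\epsilon_1,\{0\}^{l_1},\dots,\epsilon_d,\{0\}^{l_d};1).$$
Their $d$-fold reduced coproduct is computed by iterating the maps $D_d$ of [Hi, §3.1].

Put $\epsilon_{d+1}=1$ and $\epsilon_i/\epsilon_{i+1}=\zeta^{a_i}$. Encode a functional on these symbols by summing its values against $\prod_i\zeta^{a_i\alpha_i}x_i^{l_i}$. Let $F$ encode a functional in depth $d-1$. Under the transpose of $D_d$, the tensor $c\otimes F$ has the following contributions.

- The term which deletes $\epsilon_1$ gives $c(X_1)F(X_2,\dots,X_d)$.
- For $2\le i\le d$, the terms with coefficients $(-1)^{s-l_i}\binom{s}{l_i}$ which delete $\epsilon_i$ give $c(X_i-X_{i-1})F(\dots,\widehat{X_i},\dots)$.
- For $1\le i<d$, the terms with coefficients $-(-1)^{l_i}\binom{s}{l_i}$ which delete $\epsilon_{i+1}$ give $-c(X_{i+1}-X_i)F(\dots,\widehat{X_i},\dots)$.

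In the variables $x_i$ this is the binomial theorem. In the variables $\alpha_i$ it follows from
$$a\alpha+a'\alpha'=(a+a')\alpha+a'(\alpha'-\alpha)=(a+a')\alpha'-a(\alpha'-\alpha).$$
The three contributions add up to $S_cF$. Iterating, we see that the values of $\xi$ are encoded by $\pm S_\xi1$. ∎

## 4. Weight four, with level five as an example

Let $N=p\ge5$ be prime. By (3.1), the functions $\hat c$ in weights one to three are as follows:

- in $V_1$, the even functions with sum zero;
- in $V_2$, all odd functions;
- in $V_3$, the even functions with sum $p^3\hat c(0)$.

An element $\xi\in[V_2,V_2]\oplus[V_1,V_3]$ corresponds to an antisymmetric tensor
$$C(X,Y)=2B(\alpha,\beta)\,xy+A(\alpha,\beta)\,y^2-A(\beta,\alpha)\,x^2,$$
where $X=(\alpha,x)$ and $Y=(\beta,y)$. Here $A\in V_1\otimes V_3$, and $B\in\Lambda^2V_2$ is antisymmetric and odd in each variable. We use the convention $\sigma\wedge\sigma'=\frac12(\sigma\otimes\sigma'-\sigma'\otimes\sigma)$.

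**Proposition 9.** *For every $B$ there is exactly one $A$ such that $S_\xi1=0$. If $B\ne0$, then $A\ne0$.*

*Proof.* Put $X_1=X$, $X_2=-Y$ and $X_3=Y-X$, so that $X_1+X_2+X_3=0$. Since $C$ is antisymmetric and even in each argument,
$$S_\xi1=C(X_1,X_2)+C(X_2,X_3)+C(X_3,X_1).$$
The squares $x_1^2,x_2^2,x_3^2$ form a basis of the quadratic forms in $x,y$, and $2x_1x_2=x_3^2-x_1^2-x_2^2$. By cyclic symmetry, $S_\xi1$ vanishes exactly when its coefficient of $x_2^2$ vanishes identically. This condition is
$$A(\alpha+\beta,\beta)-A(\alpha,\beta)=g(\alpha,\beta),\tag{4.1}$$
where
$$g(\alpha,\beta)=B(-\alpha-\beta,\alpha)-B(\alpha,\beta)-B(\beta,-\alpha-\beta).$$
The symmetries of $B$ give
$$g(-\alpha-\beta,\beta)=-g(\alpha,\beta),\qquad g(-\alpha,-\beta)=g(\alpha,\beta),\qquad g(\alpha,0)=0.\tag{4.2}$$

Fix $\beta\ne0$. The first identity in (4.2) gives $\sum_\alpha g(\alpha,\beta)=0$. Since $\beta$ generates $\mathbb Z/p$, equation (4.1) has a unique solution $A(\cdot,\beta)$ with sum zero. The same identity shows that $A(-\alpha,\beta)$ is also such a solution, so $A$ is even in $\alpha$. The second identity shows that $A(-\alpha,-\beta)$ is also such a solution, so $A$ is even in $\beta$.

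For $\beta=0$, equation (4.1) is empty. The condition defining $V_3$ forces
$$A(\alpha,0)=\frac1{p^3-1}\sum_{\beta\ne0}A(\alpha,\beta).$$
This function of $\alpha$ is even and has sum zero. Thus $A\in V_1\otimes V_3$, which proves existence and uniqueness.

Suppose that $A=0$, so that $g=0$. For $\alpha_1+\alpha_2+\alpha_3=0$, write $B_{ij}=B(\alpha_i,\alpha_j)$. Then $B_{31}=B_{12}+B_{23}$ and $B_{12}=B_{23}+B_{31}$. Adding these equations gives $B_{23}=0$. Hence $B=0$. ∎

We denote the resulting element by $\xi_B$. The condition $S_\xi1=0$ is defined over $\mathbb Q$ by Proposition 8. By uniqueness, so is the linear map $B\mapsto\xi_B$.

**Example 10.** Let $p=5$. The space $\Lambda^2V_2$ is spanned by the function with $B(\alpha,\pm2\alpha)=\pm1$ for $\alpha\ne0$, and zero elsewhere. The values $g(\alpha,1)$ for $\alpha=0,\dots,4$ are $0,2,0,-2,0$. For $\beta\ne0$ we find
$$A(\alpha,\beta)=\begin{cases}6/5&\alpha=\pm2\beta,\\-4/5&\text{otherwise.}\end{cases}$$
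Finally, $A(0,0)=-4/155$, and $A(\alpha,0)=1/155$ for $\alpha\ne0$.

## 5. Proofs of the main theorems

### 5.1. Proof of Theorem 3

By Propositions 8 and 9, $f(\xi_B)$ has depth at least three. Complex conjugation fixes $V_1$ and $V_3$ and acts by $-1$ on $V_2$. It therefore fixes $\xi_B$, and so the depth three part of $f(\xi_B)$ is invariant under the bar. Lemma 5, with $k=4$ and $d=3$, says that this part is anti-invariant. Hence it vanishes.

Thus $f(\xi_B)$ has weight four and depth four, which means that it does not involve $e_0$. Lemma 6 gives (i).

For (ii), note that $\mathfrak j\subset[\mathfrak g,\mathfrak g]$, because the depth one part of $f$ is injective on $V$. In particular, no element of $\mathfrak j$ of weight at most three involves $V_3$. Project these elements to $\mathrm{Lie}(V_1)$ by killing $V_2$. Let $\mathfrak a$ be the quotient of $\mathrm{Lie}(V_1)$ by the ideal their projections generate. Its part of weight one is still $V_1$.

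Consider the homomorphism
$$\mathfrak g\longrightarrow\mathfrak a\ltimes\bigl(U(\mathfrak a)\otimes V_3\bigr)$$
which is the natural map on $V_1$ and $V_3$ and kills the other generators. The second factor is regarded as an abelian Lie algebra. This homomorphism kills every element of $\mathfrak j$ of weight at most three.

It sends $\xi_B$ to the tensor $A\in V_1\otimes V_3$ of Proposition 9, and so it sends $[v,\xi_B]$ to $vA$. If $B\ne0$, then $A\ne0$. Since $U(\mathfrak a)$ has no zero divisors, $vA\ne0$. ∎

### 5.2. Proof of Theorem 1

Choose a basis $v,u_1,\dots,u_{n-1}$ of $V_1$, a basis $\sigma_1,\dots,\sigma_n$ of $V_2$, and bases of the other $V_k$. Then $U(\mathfrak g)$ is the free associative algebra on these letters.

Order the words of each weight first by their number of letters from $V_2$. Break ties lexicographically, with $v$ the largest letter and $\sigma_1<\dots<\sigma_n$. This order is compatible with concatenation.

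Lemma 6 gives $[v,u_i]\in\mathfrak j$, and Theorem 3 gives $[v,\xi_{\sigma_j\wedge\sigma_i}]\in\mathfrak j$. The leading words of these elements are
$$vu_i\quad(1\le i<n),\qquad v\sigma_j\sigma_i\quad(1\le i<j\le n).\tag{5.1}$$
So $U(\mathfrak g/\mathfrak j)$ is spanned by the words which contain no factor from (5.1).

Each word in (5.1) contains $v$ only in its first position, and none is a prefix of another. Two occurrences of them in a word are therefore disjoint. By inclusion–exclusion on the occurrences, the words avoiding (5.1) have generating series
$$\left(1-\frac{nt}{1-t}+(n-1)t^2+\binom n2t^5\right)^{-1}.$$
Dividing by $1-t$ and applying Lemma 7 proves the theorem. ∎

### 5.3. Proof of Theorem 4

We work over $\mathbb C$ and put $W=V_{k_1}\oplus\dots\oplus V_{k_r}$.

**Step 1: a quotient on which $W$ acts by multiplication.** The operators $S_c$ descend to $T(\mathcal Q)$, where
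$$\mathcal Q=\mathrm{Fun}(\mathbb Z/N)\otimes\mathbb C[x]/(x-1)^{r+1}.$$
In $\mathcal Q\otimes\mathcal Q$ we have $(y-x)^{2r+1}=0$. Since $k_j-1\ge2r+1$, it follows that $S_c=L_c$ for $c\in W$.

The monomials $1,x^{k_1-1},\dots,x^{k_r-1}$ form a basis of $\mathbb C[x]/(x-1)^{r+1}$, by a Vandermonde determinant. Let $a_\alpha$ be the indicator function of $\alpha$, and put $b_{\alpha,j}=a_\alpha x^{k_j-1}$. The $a_\alpha$ and $b_{\alpha,j}$ form a basis of $\mathcal Q$. Let $T_0$ be the tensor algebra on the $a_\alpha$.

**Step 2: the action of $\mathfrak l$.** For a Lie element $\lambda\in T_0$, let $\lambda_\alpha$ be its translate under $a_\beta\mapsto a_{\beta+\alpha}$. Define a derivation by
$$\partial_\lambda a_\alpha=[a_\alpha,\lambda_\alpha],\qquad\partial_\lambda b_{\alpha,j}=[b_{\alpha,j},\lambda_\alpha].$$
For $c\in V_1$ we have $S_c=L_c+\partial_c$. By the Jacobi identity, the commutator of $L_\lambda+\partial_\lambda$ and $L_\mu+\partial_\mu$ is the operator of the same form attached to $[\lambda,\mu]+\partial_\lambda\mu-\partial_\mu\lambda$. Hence
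$$S_\eta=L_\lambda+\partial_\lambda,\qquad\lambda=\lambda(\eta)=S_\eta1\qquad(\eta\in\mathrm{Lie}(V_1)).$$

For homogeneous $\eta\in\mathrm{Lie}(V_1)$, the weight equals the degree. Proposition 8 then shows that $\lambda(\eta)=0$ exactly when $\eta\in\mathfrak j$. So $S$ defines a representation of $\mathfrak l*\mathrm{Lie}(W)$, and $\lambda$ is injective on $\mathfrak l$.

We have $[S_\eta,L_w]=L_{\eta\cdot w}$, where $\eta\cdot w=\partial_\lambda w+[\lambda,w]$. For $t\in T_0$, this gives
$$\eta\cdot\bigl(\mathrm{ad}(t)b_{\alpha,j}\bigr)=\mathrm{ad}(\eta\star_\alpha t)\,b_{\alpha,j},\qquad\eta\star_\alpha t=\partial_\lambda t+\lambda t-t\lambda_\alpha.$$
In particular, $\star_\alpha$ is an action of $\mathfrak l$ on $T_0$.

**Step 3: if $\alpha$ is a unit, the map $U(\mathfrak l)\to T_0$, $u\mapsto u\star_\alpha1$, is injective.** Give $T_0$ the coproduct for which the $a_\beta$ are primitive. The action $\star_\alpha$ is by coderivations, so our map is a morphism of connected coalgebras. It suffices to prove injectivity on the primitive elements, that is, on $\mathfrak l$.

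Suppose that $\eta\star_\alpha1=\lambda-\lambda_\alpha=0$. Since $\alpha$ generates $\mathbb Z/N$, all translates of $\lambda$ coincide. Put $a=\sum_\beta a_\beta$. Then $\partial_\lambda a=[a,\lambda]$.

On the other hand, $a$ is the constant function, so every $\delta_c$ kills it. The derivation $\partial_\lambda$ is a Lie polynomial in the $\delta_c$, so $[a,\lambda]=0$. Thus $\lambda$ is a multiple of $a$. By (3.1), $V_1$ contains no nonzero constant function. Hence $\lambda=0$ and $\eta=0$.

**Step 4: for $k\ge2$, an element $c\in V_k$ is determined by the values of $\hat c$ on the units.** Suppose that $\hat c$ vanishes on the units and that $M=\max|\hat c|>0$. The maximum is attained at a point $q\alpha$ for some prime $q\mid N$. Then (3.1) gives $q^kM\le qM$, which is impossible.

**Step 5: conclusion.** We use Lazard elimination [Re, §0.3] twice. First,
$$\mathfrak l*\mathrm{Lie}(W)=\mathfrak l\ltimes\mathrm{Lie}\bigl(U(\mathfrak l)\otimes W\bigr).$$
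Second, the ideal of $\mathrm{Lie}(\mathcal Q)$ generated by the $b_{\alpha,j}$ is the free Lie algebra on
$$\mathcal M=\bigoplus_{\alpha,j}\mathrm{ad}(T_0)\,b_{\alpha,j},$$
and each summand of $\mathcal M$ is a copy of $T_0$.

For $c\in V_{k_j}$, the element $u\otimes c$ acts on $T(\mathcal Q)$ as left multiplication by
$$\sum_\alpha\hat c(\alpha)\,\mathrm{ad}(u\star_\alpha1)\,b_{\alpha,j}\in\mathcal M.$$
Looking at the summands with $\alpha$ a unit, Steps 3 and 4 show that this map $U(\mathfrak l)\otimes W\to\mathcal M$ is injective. So is the induced map of free Lie algebras. Its image meets $T_0$ trivially, while $\lambda$ embeds $\mathfrak l$ in $T_0$. Therefore $\xi\mapsto S_\xi1$ is injective on $\mathfrak l*\mathrm{Lie}(W)$.

The free product is graded by the degree in the generators. Let $\xi\ne0$ have lowest component $\xi_d$. Then $S_{\xi_d}1\ne0$, so the depth $d$ part of $f(\xi)$ is nonzero by Proposition 8. Hence $\xi$ has nonzero image in $\mathfrak g/\mathfrak j$. ∎

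## 6. Some observations on level five

The table compares three upper bounds for $\dim\mathcal Z_k(5)$ with the numerical values in [Bd].

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Deligne–Goncharov | 3 | 9 | 27 | 81 | 243 | 729 | 2187 | 6561 |
| with $[v,u_1]\in\mathfrak j$ | 3 | 8 | 22 | 61 | 169 | 468 | 1296 | 3589 |
| Theorem 1 | 3 | 8 | 22 | 61 | 168 | 463 | 1277 | 3522 |
| numerical | 3 | 8 | 22 | 61 | 168 | | | |

Theorem 3 leaves open whether $\xi_B$ itself lies in $\mathfrak j$. At level five this would force $\dim\mathcal Z_4(5)\le60$, against the numerical evidence. The table suggests the following.

**Conjecture 11.** *For $N=5$ and $0\ne B\in\Lambda^2V_2$, the ideal $\mathfrak j$ is generated by $[v,u_1]$ and $[v,\xi_B]$, and equality holds in Theorem 1.*

For general $p$, the number $\binom n2=(p-1)(p-3)/8$ of relations in Theorem 3 equals the dimension of the space of cusp forms of weight four on $\Gamma_1(p)$. The bound of Theorem 1 ignores Goncharov's relations attached to cusp forms of weight two, so it is not sharp for $p\ge11$. Theorem 3(ii) shows that those relations do not imply the ones constructed here.
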